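\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newcommand{\tr}{{\rm tr}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Infinite-depth subfactors and central sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burstein proved that the central sequence inclusion
$M_0^{\omega}\cap M_1'\subset (M_1)_{\omega}$ of an infinite-depth
commuting-square subfactor $M_0\subset M_1$ has infinite Pimsner-Popa
index. We give a short elementary proof, which compares two estimates
for $\|pqp\|_2$, where $p$ and $q$ are projections. The commuting square
plays no part in it, so the conclusion holds for every hyperfinite
$II_1$ subfactor of finite index and infinite depth, as conjectured by
Jones.
\end{abstract}

\section{Introduction}

Ocneanu \cite{Oc} associated to a finite-index inclusion
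$M_0\subset M_1$ of hyperfinite $II_1$ factors the central sequence
inclusion
$$M_0^{\omega}\cap M_1'\subset (M_1)_{\omega}=M_1^{\omega}\cap M_1' .$$
In finite depth this is again a subfactor, and its index is the global
index of $M_0\subset M_1$, which is finite (see \cite[Chapter 15]{EK} and
\cite[Section 2]{Ka}).

In infinite depth one uses the index of Pimsner and Popa \cite{PP}, which
does not require the algebras to be factors. Jones conjectured that it is
then always infinite. The conjecture is recorded by Burstein \cite{Bu},
who proved it for commuting-square subfactors, and also for diagonal and
Bisch-Haagerup subfactors. His commuting-square proof uses the canonical
shift, Perron-Frobenius estimates, Ocneanu compactness, extremality,
Sato's theorem \cite{Sa} on the horizontal and vertical subfactors, and
several comparisons of indices in ultrapowers. We know of no other proof
of that theorem, and of no earlier proof of the general conjecture.

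We will need none of these tools. The only thing we use about
$M_0^{\omega}\cap M_1'$ is that it commutes with every factor $M_k$ in the
Jones tower. In section 2 we show that if its index is finite, this gives
a lower bound for $\|pqp\|_2$, for all projections $p\in(M_1)_{\omega}$
and $q\in M_k$. We then obtain an upper bound by choosing $p$ at random.
In section 3 we spread $q$ evenly over the central summands of
$M_1'\cap M_k$. Comparing the two bounds shows that the index is at least
the number of these summands, and the conjecture follows.

Several of the ideas have earlier sources. Relating the central sequence
inclusion to $M_1\vee(M_1'\cap M_k)\subset M_k$ is due to Ocneanu, and the
use of tails of an infinite tensor product in Lemma 3 comes from his
central freedom lemma \cite[Lemma 15.25]{EK}. Lemmas 2 and 3 are a form of
Popa's local quantization principle \cite[Appendix A.1]{Po}, obtained here
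from a standard average over the unitary group. Testing an index on a
projection spread over many central summands goes back to \cite{PP}, and
is also done in \cite[Lemma 10]{Bu}. We prove everything we need from
these sources.

We fix a free ultrafilter $\omega$ on $\mathbb{N}$. All subalgebras are
unital, all conditional expectations preserve the normalized trace $\tr$,
and hyperfinite factors have separable predual.

\section{Projections in the central sequence algebra}

\subsection{A lower bound from the index}

The Pimsner-Popa index $[D:C]$ of an inclusion $C\subset D$ of tracial von
Neumann algebras is $\lambda^{-1}\in[1,\infty]$, where $\lambda\ge 0$ is
the largest constant such that $E_C(a)\ge\lambda a$ for all positive
$a\in D$.

Until section 3.2, $M\subset P$ is any inclusion of $II_1$ factors with
$M$ hyperfinite, and
$$B=M\vee(M'\cap P).$$
We work in $P^{\omega}$, which contains $M_{\omega}=M^{\omega}\cap M'$, and
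contains $P$ as the constant sequences. These two subalgebras are
independent:
\begin{equation}\label{ind}
\tr(xa)=\tr(x)\tr(a)\qquad(x\in P,\ a\in M_{\omega}).
\end{equation}
Indeed, $a$ is represented by a sequence in $M$, so
$\tr(xa)=\tr(E_M(x)a)=\tr(E_M(x)E_M(a))$. Also $E_M(a)$ is central in $M$,
so it is the scalar $\tr(a)$.

\begin{lem}
Let $C\subset M_{\omega}$ be a von Neumann subalgebra which commutes with
$P$, and let $\lambda=[M_{\omega}:C]^{-1}$. For all projections
$p\in M_{\omega}$ and $q\in P$,
$$\|pqp\|_2^2\ge\lambda\,\tr(p)\tr(q).$$
\end{lem}
\begin{proof}
Put $c=E_C(p)$. Then $\tr(c^2)=\tr(pc)\ge\lambda\,\tr(p)$, since
$c\ge\lambda p$. As $c$ commutes with $q$, and $pc$ and $c^2$ lie in
$M_{\omega}$, equation (\ref{ind}) gives
\begin{align*}
0\le\|qpq-qc\|_2^2&=\tr(pqpq)-2\,\tr(qpc)+\tr(qc^2)\\
&=\|pqp\|_2^2-\tr(q)\tr(pc).\qedhere
\end{align*}
\end{proof}

\subsection{An upper bound from averaging}

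We next look for projections $p$ which make $\|pxp\|_2$ small, first in a
matrix algebra. Recall that if $F$ is a full matrix subalgebra of a von
Neumann algebra $A$, then $A=F\otimes(F'\cap A)$.

\begin{lem}
Let $F\subset P$ be isomorphic to the $d\times d$ matrices, $d\ge 2$, and
let $t\in\{\frac1d,\frac2d,\dots,1\}$. For every $x\in P$ there is a
projection $p\in F$ of trace $t$ with
$$\|pxp\|_2^2\le t\,\|E_{F'\cap P}(x)\|_2^2+t^2\|x\|_2^2 .$$
\end{lem}
\begin{proof}
Let $dp$ be the unitarily invariant probability measure on the projections
of trace $t$ in $F$, and define $\Psi(y)=\int pyp\,dp$ for $y\in P$.

On $F$, the map $\Psi$ commutes with conjugation by unitaries. This
representation of $U(d)$ is the sum of two inequivalent irreducible ones,
the scalars and the matrices of trace zero. By Schur's lemma $\Psi$ acts
on each as a constant. The first constant is $\tr(\Psi(1))=t$; call the
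second $\alpha$. Each map $y\mapsto pyp$ is an idempotent of rank $(td)^2$
on $F$, so taking the trace of $\Psi$ as a linear operator on $F$ gives
$$t+(d^2-1)\alpha=t^2d^2 .$$
Since $t\ge t^2$, it follows that $\alpha\le t^2$.

On $P=F\otimes(F'\cap P)$ we have $\Psi=\Psi|_F\otimes{\rm id}$, while
$E=E_{F'\cap P}$ is $\tr\otimes{\rm id}$. So
$\Psi(x)=tE(x)+\alpha(x-E(x))$, and
$$\int\|pxp\|_2^2\,dp=\tr(x^*\Psi(x))
=t\,\|E(x)\|_2^2+\alpha\,\|x-E(x)\|_2^2 .$$
This is at most $t\|E(x)\|_2^2+t^2\|x\|_2^2$, and some $p$ does no worse
than the average.
\end{proof}

The bound does not depend on $d$. We may therefore move $F$ out to
infinity in $M$ while keeping $t$ fixed.

\begin{lem}
Let $t=2^{-r}$, with $r$ a positive integer. For every $x\in P$ there is a
projection $p\in M_{\omega}$ of trace $t$ with
$$\|pxp\|_2^2\le t\,\|E_B(x)\|_2^2+t^2\|x\|_2^2 .$$
\end{lem}
\begin{proof}
By \cite{MvN}, $M$ is an infinite tensor product of $2\times2$ matrix
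algebras. For $0\le l<m$, let $F_{l,m}$ be the product of those in
positions $l+1,\dots,m$.

Fix $l\ge1$, and let $B_l=\bigcap_{m>l}(F_{l,m}'\cap P)$. This algebra
contains $F_{0,l}$. Since $F_{0,l}$ and the $F_{l,m}$ together generate
$M$, we have $F_{0,l}'\cap B_l=M'\cap P$. Hence
$$B_l=F_{0,l}\otimes(M'\cap P)\subset B .$$
The algebras $F_{l,m}'\cap P$ decrease to $B_l$, so
$$\lim_{m\to\infty}\|E_{F_{l,m}'\cap P}(x)\|_2=\|E_{B_l}(x)\|_2
\le\|E_B(x)\|_2 .$$
Applying Lemma 2 to $F_{l,m}$ with $m\ge l+r$ sufficiently large, we get a
projection $p_l\in F_{l,m}$ of trace $t$ with
$$\|p_lxp_l\|_2^2\le t\,\|E_B(x)\|_2^2+t^2\|x\|_2^2+1/l .$$
Each $p_l$ commutes with $F_{0,l}$, and these algebras increase and
generate $M$. So $p=(p_l)$ belongs to $M_{\omega}$, and the limit along
$\omega$ gives the inequality.
\end{proof}

\section{Higher relative commutants and central sequences}

\subsection{The center of the relative commutant}

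It remains to choose $q$. If $M'\cap P$ has a large center, then some
projection in $P$ is nearly orthogonal to $B$.

\begin{lem}
Suppose that the center $Z(M'\cap P)$ contains nonzero projections
$z_1,\dots,z_n$ with sum $1$. Then there is a nonzero projection $q\in P$
with $\|E_B(q)\|_2^2\le\tr(q)/n$.
\end{lem}
\begin{proof}
Since $P$ is a $II_1$ factor, we may choose nonzero projections
$v_{ii}\le z_i$ of equal trace, and extend them to a system of matrix
units $\{v_{ij}\}$ in $P$. Then $q=\frac1n\sum_{i,j}v_{ij}$ is a
projection with $\tr(q)=\tr(v_{11})$.

Each $z_i$ commutes with $M$ and with $M'\cap P$, so $B$ is contained in
$\bigoplus_i z_iPz_i$. The conditional expectation of $q$ onto this larger
algebra is $\sum_i z_iqz_i=\frac1n\sum_i v_{ii}$. Therefore
$$\|E_B(q)\|_2^2\le\Big\|\frac1n\sum_i v_{ii}\Big\|_2^2
=\frac{\tr(q)}{n}.\qedhere$$
\end{proof}

\subsection{Subfactors of infinite depth}

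Let $M_0\subset M_1$ be a finite-index $II_1$ subfactor, with Jones tower
$M_0\subset M_1\subset M_2\subset\cdots$. Infinite depth means that the
principal graph is infinite, or equivalently that the dual principal graph
is infinite (see \cite{GHJ}, \cite{JS}). In terms of the finite-dimensional
algebras $M_1'\cap M_k$, the latter says that
\begin{equation}\label{depth}
\sup_k\,\dim Z(M_1'\cap M_k)=\infty .
\end{equation}
The four lemmas now give the main result.

\begin{thm}
Let $M_0\subset M_1$ be a finite-index inclusion of hyperfinite $II_1$
factors. For every $k\ge1$,
$$[(M_1)_{\omega}:M_0^{\omega}\cap M_1']\ge\dim Z(M_1'\cap M_k).$$
In particular, the index is infinite if $M_0\subset M_1$ has infinite
depth.
\end{thm}
\begin{proof}
Take $M=M_1$, $P=M_k$ and $C=M_0^{\omega}\cap M_1'$. The factor $P$ is
generated by $M_1$ and Jones projections. These projections commute with
$M_0$, and hence with $M_0^{\omega}$. So $C$ commutes with $P$.

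Put $\lambda=[M_{\omega}:C]^{-1}$ and $n=\dim Z(M'\cap P)$, and take $q$
from Lemma 4. For $t=2^{-r}$, take $p$ from Lemma 3 with $x=q$. Together
with Lemma 1, this gives
$$\lambda\,t\,\tr(q)\ \le\ \|pqp\|_2^2\ \le\
\frac{t\,\tr(q)}{n}+t^2\,\tr(q).$$
Thus $\lambda\le\frac1n+t$. Letting $r\to\infty$, we obtain
$[M_{\omega}:C]\ge n$. The last assertion follows from (\ref{depth}).
\end{proof}

Commuting-square subfactors are hyperfinite and of finite index by
construction \cite{JS}, as are the diagonal and Bisch-Haagerup subfactors
considered in \cite{Bu}. So we recover the main theorem of that paper,
along with its results on subfactors coming from groups.

\begin{cor}[Burstein]
If $M_0\subset M_1$ is an infinite-depth subfactor which is built from a
commuting square, or is a hyperfinite diagonal or Bisch-Haagerup
subfactor, then $[(M_1)_{\omega}:M_0^{\omega}\cap M_1']=\infty$.
\end{cor}

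\end{document}
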